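\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the central limit theorem for locally approximable
functions of sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
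Cao proved a quantitative central limit theorem for functions of a sparse
weighted Erd\H{o}s--R\'enyi graph whose response to a change at one edge can be
approximated locally. We give a short proof under the same hypotheses, with
better exponents. The proof applies one covariance identity twice. It needs no
independence estimate for pairs of neighborhoods, and it uses only first moments
of neighborhood sizes. We also show that the constant in the original bound must
depend on the mean degree, and we find the sharp order of this dependence.

\medskip
\noindent\emph{MSC subject classifications.} Primary 60F05; secondary 05C80,
90C27.

\noindent\emph{Keywords.} Central limit theorem, Erd\H{o}s--R\'enyi graph,
Stein's method, local approximation, combinatorial optimization.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In many optimization problems on a sparse random graph, the effect of one edge
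on the optimal value is nearly determined by a bounded neighborhood of that
edge. This is the basis of the objective method for computing limiting
constants; see Aldous and Steele \cite{AS}. Cao \cite{Cao} formalized the
phenomenon as Property GLA and showed that it also leads to Gaussian
fluctuations. The general result \cite[Theorem 2.4]{Cao} gives central limit
theorems for maximum weight matching, diluted minimum matching and optimal edge
cover.

The proof in \cite[Sections 5 and 6]{Cao} runs through eighteen lemmas. It
starts from Chatterjee's perturbative bound \cite{Ch08,Ch14}, which calls for a
covariance estimate for every pair of edges, uniformly over two sets of
resampled edges. Each covariance is split into sixteen terms. Fifteen are
handled by a coupling with Galton--Watson trees, conditional on the states of
both edges. The last requires a layer-by-layer coupling, which shows that two
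families of neighborhoods in several correlated graphs are almost independent.
Sturm and Wemheuer \cite{SW} extend the theorem to inhomogeneous graphs by the
same strategy. Jing, Lam and Sen \cite{JLS} treat maximum weight matching with
prescribed degrees, using Chatterjee's bound together with a central limit
theorem for local statistics. We know of no proof of Cao's theorem by a
different route.

The pairwise estimates serve to show that a certain sum $\sum_e Q_e$ is
concentrated. Stein's method asks for less: it is enough that each $Q_e$ be
nearly uncorrelated with a bounded Lipschitz function of the standardized
statistic. Now $Q_e$ is close to a variable that is sensitive to few edges, and
each edge has only a small effect on the standardized statistic. The covariance
identity that produces $Q_e$ turns these two facts into the required bound. We
then need only two facts about the neighborhood of a \emph{single} edge: a bound
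on its expected size, and its closeness in law to a tree. Both follow by
counting.

Several ingredients are known. The covariance identity is a form of the
martingale identity of Decreusefond and Halconruy \cite{DH} and Nguyen
\cite{Ng}, who also combine it with Stein's method; earlier relatives appear in
\cite{Ch08,CR}. Localizing increments in a martingale decomposition goes back to
Kesten and Lee \cite{KL}. Localizing them in a Stein bound is done in
\cite{CS,Cao,LPY}, and our truncated local increment is essentially Cao's.
Decorrelating each summand from the test function is in the spirit of Barbour,
Karo\'nski and Ruci\'nski \cite{BKR}, and iterated differences are familiar from
second order Poincar\'e inequalities \cite{LPS}. The tree count in Section
\ref{sec:tree} is a quantitative form of a standard computation in local weak
convergence (see \cite[Chapter 2]{vdH}). Our contribution is the first moment
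bound of Lemma \ref{lem:normal}, and the observation that it suffices for the
whole theorem.

\subsection{Setting}

Let $E_n$ be the set of pairs of vertices in $\{1,\dots,n\}$. For $e\in E_n$ let
$X_e=(b_e,w_e)$, where $b_e\sim\mathrm{Bernoulli}(p_n)$, the weight $w_e\ge0$
has law $F_w^{(n)}$, and all these variables are independent. The weighted graph
$\G_n$ has the edges $e$ with $b_e=1$, carrying the weights $w_e$. Put
$\lambda_n:=np_n$. We assume throughout that $\lambda_n\to\lambda>0$ and
$d_{TV}(F_w^{(n)},F_w)\to0$.

Write $\G_n-e$ for the graph with $b_e$ set to $0$, and $\G_n^e$ for the graph
with $X_e$ replaced by an independent copy $(b_e',w_e')$. Given a real function
$f$ of weighted graphs, let
\[
\Delta_ef:=f(\G_n)-f(\G_n^e),\qquad \sigma_n^2:=\Var f(\G_n),\qquad
Z_n:=\frac{f(\G_n)-\E f(\G_n)}{\sigma_n}.
\]
We consider only those $n$ with $\sigma_n>0$. With $\Phi$ the standard normal
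distribution function, set $d_K(Z):=\sup_{t\in\R}|\p(Z\le t)-\Phi(t)|$. All
functions are measurable, and $C\ge1$ stands for an absolute constant whose value
may vary.

\section{Main Results}

We first recall the hypotheses from \cite[Section 2.4]{Cao}.

\begin{definition}
For $k\ge1$, the neighborhood $B_k(v,\G)$ is the weighted subgraph of $\G$,
rooted at $v$, formed by the paths from $v$ with at most $k$ edges. Its edges
are those with an endpoint within distance $k-1$ of $v$. For pairs of rooted
weighted graphs, $(B,B')\cong(\T,\T')$ means that one bijection of vertices
carries $B$ onto $\T$ and $B'$ onto $\T'$, respecting roots and weights.
\end{definition}

\begin{definition}\label{def:trees}
Let $\T_k$ and $\T'_{k-1}$ be independent $\mathrm{Poisson}(\lambda)$
Galton--Watson trees with roots $\rt$ and $\rt'$, cut at depths $k$ and $k-1$,
with i.i.d.\ edge weights of law $F_w$. Joining $\rt$ to $\rt'$ by an edge with
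an independent weight of law $F_w$ gives a tree $\tilde\T_k$, rooted at $\rt$.
\end{definition}

\begin{definition}
The function $f$ has \textbf{Property GLA} (good local approximation) if for
every $k\ge1$ there are functions $LA_k^L,LA_k^U$ of pairs of finite rooted
weighted trees with the following properties. Here $e=(v,u)$ is any edge,
$B:=B_k(v,\G_n)$ and $B':=B_k(v,\G_n^e)$.
\begin{enumerate}
\item[(A1)] Whenever $B$ and $B'$ are trees,
$LA_k^L(B,B')\le\Delta_ef\le LA_k^U(B,B')$.
\item[(A2)] Whenever $(B,B')\cong(\T,\T')$, each of $LA_k^L,LA_k^U$ takes the
same value at $(B,B')$ as at $(\T,\T')$.
\item[(A3)] With $\Gamma_k:=LA_k^U-LA_k^L$, the numbers
\[
\delta_k:=\max\bigl(\E\,\Gamma_k(\tilde\T_k,\T_k)^2,\
\E\,\Gamma_k(\T_k,\tilde\T_k)^2\bigr)
\]
tend to $0$ as $k\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ have Property GLA. Assume that for some function $H\ge0$ and all $n$ and
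$e$,
\begin{equation}\label{eq:reg}
|\Delta_ef|\le\max(b_e,b_e')\,H(w_e,w_e'),\qquad
J:=\max\Bigl(1,\sup_n\E H(w_e,w_e')^6\Bigr)<\infty .
\end{equation}
Put $\Lambda_n:=\max(1,\lambda_n)$ and
\[
\kappa_n:=J^{1/6}\Bigl(\frac{n\Lambda_n}{\sigma_n^2}\Bigr)^{1/2},\qquad
\tau_k(n):=(\lambda_n+1)^k\Bigl(|\lambda_n-\lambda|+d_{TV}(F_w^{(n)},F_w)
+\frac{\lambda_n+1}{\sqrt n}\Bigr).
\]
Then for all $k\ge1$ and all $n$,
\begin{equation}\label{eq:main}
d_K(Z_n)\le C\kappa_n\bigl(\delta_k^{1/4}+\tau_k(n)^{1/3}\bigr).
\end{equation}
\end{theorem}

Weakening the exponents gives the theorem in Cao's form.

\begin{cor}\label{cor:cao}
There is an absolute constant $C_0$ for which the following holds. Let
\begin{align*}
\varepsilon_k(n)&:=\frac{(2\lambda+3)^k}{n^{1/3}}
+\frac{C_0(\lambda_n+1)^k}{\min(\lambda,1)}
\Bigl(|\lambda_n-\lambda|+d_{TV}(F_w^{(n)},F_w)+\frac{\lambda^2}{2n}\Bigr),\\
\rho_k(n)&:=\min\Bigl(\frac{(\lambda_n+C_0)^{2k+C_0}}{n},1\Bigr).
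\end{align*}
Under the hypotheses of Theorem \ref{thm:main}, for all $k\ge1$ and all $n$,
\begin{equation}\label{eq:cao}
\begin{split}
d_K(Z_n)\le C_0J^{1/4}\biggl[&\Lambda_n^{1/2}\Bigl(\frac{n}{\sigma_n^2}\Bigr)^{1/2}
\bigl(\delta_k^{1/8}+\varepsilon_k(n)^{1/16}+\rho_k(n)^{1/16}\bigr)\\
&+\Bigl(\frac{n}{\sigma_n^2}\Bigr)^{3/4}\frac{\lambda_n^{1/2}}{n^{1/4}}\biggr].
\end{split}
\end{equation}
In particular, if $\liminf_n\sigma_n^2/n>0$, then $Z_n$ converges in
distribution to $N(0,1)$.
\end{cor}

\begin{remark}
Inequality \eqref{eq:cao} is the bound of \cite[Theorem 2.4]{Cao} with one
correction: the factor $\Lambda_n^{1/2}$ is missing from the statement there.
The proof in \cite{Cao} does produce this factor, since summing
\cite[Lemma 5.7]{Cao} over pairs of edges gives $n^4p_n^2=n^2\lambda_n^2$ under
a fourth root. Proposition \ref{prop:sharp} shows that, with $C_0$ absolute, the
inequality is false without it. The factor is bounded in $n$, so the original
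inequality holds verbatim once its leading constant may depend on
$\sup_n\lambda_n$. The applications in \cite{Cao} are unaffected, because they
either fix $\lambda$ or tolerate any fixed power of $\lambda$.
\end{remark}

\section{Proofs}

Fix $n$ and $k$. We abbreviate $\G_n,Z_n,p_n,\sigma_n,\kappa_n,\tau_k(n)$ to
$\G,Z,p,\sigma,\kappa,\tau$. Sums over $e$ or $a$ run over $E_n$. Note that
$p|E_n|\le n\lambda_n/2$.

\subsection{Proof of Corollary \ref{cor:cao}}

The Efron--Stein inequality $\sigma^2\le\frac12\sum_e\E(\Delta_ef)^2$ and
\eqref{eq:reg} give $\sigma^2\le n\lambda_nJ^{1/3}$, so $\kappa\ge1$. Since
$d_K\le1$, we may therefore replace $\delta_k$ and $\tau$ in \eqref{eq:main} by
$\min(1,\delta_k)$ and $\min(1,\tau)$. If $C_0\ge2$, then
$\min(1,\tau)\le\min(1,\varepsilon_k(n))+\rho_k(n)^{1/2}$. Hence
\[
\min(1,\delta_k)^{1/4}+\min(1,\tau)^{1/3}
\le\delta_k^{1/8}+\varepsilon_k(n)^{1/16}+\rho_k(n)^{1/16}.
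\]
As $J\ge1$, this proves \eqref{eq:cao}, even without its last term. For the
final assertion, let $n\to\infty$ and then $k\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For a function $U$ of the weighted graph, let $D_eU:=U(\G)-U(\G-e)$. Define
\[
h_e:=J^{1/6}+\E[H(w_e,w_e')\mid w_e],
\]
which is a function of $w_e$ alone. Taking $b_e'=0$ in \eqref{eq:reg} and
averaging over $w_e'$ gives the first of the following bounds, and Jensen's
inequality gives the second:
\begin{equation}\label{eq:h}
|D_ef|\le b_eh_e,\qquad \|h_e\|_6\le2J^{1/6}\le2h_e .
\end{equation}
Deleting the edges one at a time shows that $f(\G)$ is square integrable.

The next lemma bounds $d_K(Z)$ in terms of arbitrary substitutes $L_e$ for the
increments $D_ef$. It is proved in Section \ref{sec:normal}.

\begin{lemma}\label{lem:normal}
For each $e$, let $L_e$ be a function of the weighted graph such that
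$|L_e|\le b_eh_e$ in every configuration. Then
$d_K(Z)^2\le12S_1/\sigma^2+36S_2/\sigma^3$, where
\[
S_1:=\sum_e\E\bigl[h_e|D_ef-L_e|\bigr],\qquad
S_2:=\sum_e\E[b_eh_e^3]+\sum_{e,a}\E\bigl[h_eh_a|D_aL_e|\bigr].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $e=(v,u)$, write $B:=B_k(v,\G)$ and $B^-:=B_k(v,\G-e)$. If $b_e=1$ and $B$
is a tree, then $B^-$ is a subtree of $B$, and we let $L_e$ be the point of
$[-h_e,h_e]$ nearest to $LA_k^L(B,B^-)$. In this case (A1) with $b_e'=0$,
together with $|D_ef|\le h_e$, gives
\begin{equation}\label{eq:gap}
|D_ef-L_e|\le\Gamma_k(B,B^-).
\end{equation}
In all other cases let $L_e:=0$. We always have $|L_e|\le b_eh_e$ and
$|D_ef-L_e|\le2b_eh_e$.

\emph{The sum $S_1$.} By Lemma \ref{lem:tree} below, given $b_e=1$ there is a
coupling in which $(B,B^-)\cong(\tilde\T_k,\T_k)$ outside an event of
probability at most $2\tau$. Where the coupling succeeds, we use \eqref{eq:gap},
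(A2) and the Cauchy--Schwarz inequality. Where it fails, we use H\"older's
inequality. This gives
\[
\E\bigl[h_e|D_ef-L_e|\bigm|b_e=1\bigr]
\le\|h_e\|_2\,\delta_k^{1/2}+2\|h_e\|_6^2\,(2\tau)^{2/3}.
\]
Multiplying by $p$ and summing over $e$, we obtain
$S_1\le CJ^{1/3}n\lambda_n(\delta_k^{1/2}+\tau^{2/3})$.

\emph{The sum $S_2$.} The variable $L_e$ is a function of the labeled weighted
graph $B$, and deleting an edge outside $B$ does not change $B$. Thus
\[
|D_aL_e|\le2b_eh_e\,1(a\in B).
\]
Every edge of $B$ other than $e$ is the last edge of a path in $\G-e$ that
starts at $v$ or $u$ and has length at most $k$. The expected number of paths of
length $j$ from a given vertex is at most $\lambda_n^j$. So given $b_e=1$, the
expected number of edges of $B$ is at most
$1+2\sum_{j=1}^k\lambda_n^j\le2(\lambda_n+1)^k$. The weights are independent of
the edge indicators, and $\E[h_e^2h_a]\le8J^{1/2}$ for all $a$, including $a=e$.
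Therefore
\[
S_2\le CJ^{1/2}n\lambda_n(\lambda_n+1)^k\le CJ^{1/2}n^{3/2}\tau .
\]

Lemma \ref{lem:normal} now yields
\[
d_K(Z)^2\le C\kappa^2\bigl(\delta_k^{1/2}+\tau^{2/3}\bigr)+C\kappa^3\tau .
\]
If $\kappa\tau^{1/3}\le1$, then $\kappa^3\tau\le\kappa^2\tau^{2/3}$ and
\eqref{eq:main} follows. Otherwise \eqref{eq:main} holds because $d_K\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:normal}}\label{sec:normal}

We use the basic inequality of Stein's method
\cite[Proposition 1.2 and Theorem 3.1]{Ross}: for any integrable $Z$,
\begin{equation}\label{eq:stein}
d_K(Z)^2\le\sup_\varphi\bigl|\E[Z\varphi(Z)-\varphi'(Z)]\bigr|,
\end{equation}
where $\varphi$ ranges over the bounded differentiable functions such that
$|\varphi'|\le1$ and $\varphi'$ is $2$-Lipschitz.

Order $E_n$ in any way, and define the martingale differences
\[
M_eU:=\E[U\mid X_a,\ a\le e]-\E[U\mid X_a,\ a<e].
\]
Each conditional expectation is computed by integrating out the remaining
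coordinates. Thus $M_e$ sends functions of the weighted graph to functions of
the weighted graph.

\begin{lemma}\label{lem:cov}
Let $U,V$ be functions of the weighted graph such that $U$, $V$ and all $D_eU$,
$D_eV$ are square integrable. Then
\begin{equation}\label{eq:cov}
\Cov(U,V)=\sum_e\E[D_eU\cdot M_eD_eV].
\end{equation}
Moreover, for every integrable function $W$ of $(X_a)_{a\in E_n}$,
\begin{equation}\label{eq:M}
|W|\le h_e\ \Longrightarrow\ |M_eW|\le3h_e,
\qquad\text{and}\qquad
\E\bigl[h_e|M_eW|\bigr]\le3\,\E\bigl[h_e|W|\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $V-\E V=\sum_eM_eV$, we have $\Cov(U,V)=\sum_e\E[U\cdot M_eV]$. The
operator $M_e$ is self-adjoint. It annihilates $U(\G-e)$ and $V(\G-e)$, because
these do not depend on $X_e$. This proves \eqref{eq:cov}.

The variable $h_e$ is a function of $X_e$. So $|W|\le h_e$ implies
$|M_eW|\le h_e+\E h_e$, and in general
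$\E[h_e|M_eW|]\le\E[h_e|W|]+\E h_e\,\E|W|$. Both parts of \eqref{eq:M} follow,
since $\E h_e\le2h_e$ by \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Fix $\varphi$ as in \eqref{eq:stein}, and put
\[
\psi:=\varphi'(Z),\qquad Q_e:=D_ef\cdot M_eD_ef,\qquad Y_e:=L_e\cdot M_eL_e .
\]

\emph{Step 1: the first use of the identity.} By \eqref{eq:cov},
\[
\sum_e\E Q_e=\sigma^2,\qquad
\E[Z\varphi(Z)]=\frac1\sigma\sum_e\E[D_e\varphi(Z)\cdot M_eD_ef].
\]
Taylor's formula gives $|D_e\varphi(Z)-\psi D_ef/\sigma|\le b_eh_e^2/\sigma^2$,
and \eqref{eq:M} gives $|M_eD_ef|\le3h_e$. Hence
\begin{equation}\label{eq:step1}
\bigl|\E[Z\varphi(Z)-\psi]\bigr|
\le\frac1{\sigma^2}\sum_e|\Cov(Q_e,\psi)|+\frac3{\sigma^3}\sum_e\E[b_eh_e^3].
\end{equation}

\emph{Step 2: passing from $Q_e$ to $Y_e$.} With $R_e:=D_ef-L_e$, we have
\[
Q_e-Y_e=R_e\cdot M_eD_ef+L_e\cdot M_eR_e .
\]
By \eqref{eq:M}, each term on the right has $L^1$ norm at most
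$3\,\E[h_e|R_e|]$. Since $|\psi|\le1$,
\begin{equation}\label{eq:step2}
|\Cov(Q_e-Y_e,\psi)|\le12\,\E\bigl[h_e|R_e|\bigr].
\end{equation}

\emph{Step 3: the second use of the identity.} We have $|Y_e|\le3h_e^2$ in every
configuration, so \eqref{eq:cov} applies to $Y_e$ and $\psi$. Also
$|D_a\psi|\le2h_a/\sigma$, so $|M_aD_a\psi|\le6h_a/\sigma$ by \eqref{eq:M}. Thus
\begin{equation}\label{eq:step3}
|\Cov(Y_e,\psi)|\le\frac6\sigma\sum_a\E\bigl[h_a|D_aY_e|\bigr].
\end{equation}
The product rule for differences reads
\[
D_aY_e=D_aL_e\cdot M_eL_e+L_e(\G-a)\cdot D_aM_eL_e .
\]
The first term is at most $3h_e|D_aL_e|$ in absolute value. The second term
vanishes for $a=e$, since $L_e(\G-e)=0$. It vanishes for $a>e$, since $M_eL_e$
does not depend on $X_a$. For $a<e$, the operator $M_e$ leaves the coordinate
$X_a$ fixed, so $h_aD_aM_eL_e=M_e(h_aD_aL_e)$. Using $|L_e(\G-a)|\le h_e$ and
the second part of \eqref{eq:M}, we conclude that for every $a$,
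\begin{equation}\label{eq:step4}
\E\bigl[h_a|D_aY_e|\bigr]\le6\,\E\bigl[h_eh_a|D_aL_e|\bigr].
\end{equation}
Substitute \eqref{eq:step2}--\eqref{eq:step4} into \eqref{eq:step1}, and apply
\eqref{eq:stein}.
\end{proof}

\section{A fact about neighborhoods of sparse Erd\H{o}s--R\'enyi graphs}
\label{sec:tree}

It remains to compare one neighborhood with a tree.

\begin{lemma}\label{lem:tree}
Let $e=(v,u)$. The graph $\G$, conditioned on $b_e=1$, can be coupled with the
trees of Definition \ref{def:trees} so that
\[
\bigl(B_k(v,\G),B_k(v,\G-e)\bigr)\cong(\tilde\T_k,\T_k)
\]
with probability at least $1-2\tau_k(n)$.
\end{lemma}

\begin{proof}
First build the trees with the parameters $(\lambda_n,F_w^{(n)})$ in place of
$(\lambda,F_w)$. A \emph{shape} $t$ is a possible value of the pair
$(\T_k,\T'_{k-1})$, viewed as ordered trees without weights, with the two roots
joined. Let $m=m(t)$ be its number of vertices. Call a vertex \emph{inner} if
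its distance from $\rt$ is less than $k$. Let $d_1,\dots,d_s$ be the offspring
numbers of the inner vertices, where $\rt'$ is not counted among the offspring
of $\rt$. Then $\sum_id_i=m-2$, and the law $\pi$ of the shape satisfies
\begin{equation}\label{eq:pi}
\pi(t)=\frac{e^{-s\lambda_n}\lambda_n^{m-2}}{\prod_id_i!},\qquad
\sum_t\pi(t)m(t)\le2\sum_{j=0}^k\lambda_n^j\le2(\lambda_n+1)^k .
\end{equation}

If $b_e=1$ and $B_k(v,\G)$ is a tree, we give it a shape by taking $v,u$ as
$\rt,\rt'$ and ordering the offspring of each vertex by label. Let $q(t)$ be the
probability, given $b_e=1$, that $B_k(v,\G)$ is a tree of shape $t$. For
$m\le n$, there are $\prod_{j=2}^{m-1}(n-j)/\prod_id_i!$ labeled trees of shape
$t$. Such a tree equals the neighborhood exactly when its $m-2$ edges other than
$e$ are present, and every pair that contains an inner vertex and is not an edge
of the tree is absent. There are at most $sn$ such pairs. Since
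$(1-p)e^p\ge1-p^2$ and $s\le m$,
\[
\frac{q(t)}{\pi(t)}
\ge\bigl((1-p)e^p\bigr)^{sn}\prod_{j=2}^{m-1}\Bigl(1-\frac jn\Bigr)
\ge1-\frac{m\lambda_n^2}{n}-\frac{m^2}{n}
\ge1-\frac{m^2(\lambda_n+1)^2}{n}.
\]
The last expression is negative when $m>n$, so it is a lower bound for
$q(t)/\pi(t)$ for every $t$. As $\min(1,x^2)\le x$ for $x\ge0$, \eqref{eq:pi}
gives
\begin{equation}\label{eq:tv}
\sum_t\bigl(\pi(t)-q(t)\bigr)_+
\le\frac{\lambda_n+1}{\sqrt n}\sum_t\pi(t)m(t)
\le\frac{2(\lambda_n+1)^{k+1}}{\sqrt n}.
\end{equation}
The left side is the total variation distance between the two laws of the shape,
with ``not a tree'' counted as one more value. Couple the shapes optimally.
Given the shape, the weights on both sides are i.i.d.\ with law $F_w^{(n)}$, so
we take them equal when the shapes agree. In that case $B_k(v,\G)$ is identified
with $\tilde\T_k$. The paths from $v$ that avoid $e$ then make up $\T_k$, so the
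same map identifies $B_k(v,\G-e)$ with $\T_k$.

Now we change the parameters to $(\lambda,F_w)$. Each potential vertex of
$\tilde\T_k$ carries an offspring number and the weight of the edge to its
parent. Couple these data for the two choices of parameters, independently over
vertices, so that at each vertex they differ with probability at most
\[
\eta:=|\lambda_n-\lambda|+d_{TV}(F_w^{(n)},F_w).
\]
The two trees agree unless the data differ at some vertex of the tree with
parameters $(\lambda_n,F_w^{(n)})$. Whether a vertex belongs to that tree
depends only on the data of its ancestors. So by \eqref{eq:pi} and a union
bound, the trees differ with probability at most $2(\lambda_n+1)^k\eta$.
Composing the two couplings and adding this error to \eqref{eq:tv} gives
$2\tau_k(n)$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thm:main} is now complete. As in \cite{Cao}, a lower
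bound on $\sigma_n^2$ has to be supplied separately in each application.

We end by justifying the correction described after Corollary \ref{cor:cao}.
Nothing above depends on this example.

\begin{prop}\label{prop:sharp}
Let $g(x)=o(x^{1/2})$ as $x\to\infty$. If $\Lambda_n^{1/2}$ is replaced by
$g(\lambda_n)$ in \eqref{eq:cao}, then Corollary \ref{cor:cao} fails for every
absolute constant $C_0$. In particular, the factor cannot be omitted.
\end{prop}

\begin{proof}
Let $\lambda\ge2$ be an integer and $N:=\lambda^3$. Take $p_n:=\min(1,\lambda/n)$
and let all weights equal $1$. Put $\mu:=\binom N2p_N$. For a graph $G=(V,E)$,
let $c(G)$ be $|E|-|V|$ plus the number of components, and define
\[
f(G):=|E|-1(|V|=N)\,\bigl(c(G)+N-1-\mu\bigr)_+ .
\]
Adding an edge raises $c$ by $1$ if the edge closes a cycle, and otherwise
leaves $c$ unchanged. So \eqref{eq:reg} holds with $H=J=1$.

For $k<N$, take $LA_k^L:=-1$ and $LA_k^U:=1$. For $k\ge N$, let both functions
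equal the root degree of the first tree minus that of the second. This value is
$\Delta_ef$ when $n\ne N$. It is also $\Delta_ef$ when $n=N$ and both
neighborhoods are trees, because they are then whole components, so $e$ lies on
no cycle. Thus $f$ has Property GLA, with $\delta_1=4$ and $\delta_k=0$ for
$k\ge N$.

Take $n=N$ and $k=1$, and let $\lambda\to\infty$. Since $\lambda/\log N\to\infty$,
the graph $\G_N$ is connected with probability tending to $1$. On that event
$f(\G_N)=\min(|E|,\mu)$. The central limit theorem for the binomial variable
$|E|$ gives
\[
\p\bigl(f(\G_N)=\mu\bigr)\to\tfrac12,\qquad
\p\bigl(f(\G_N)\le\mu-\sqrt\mu\bigr)\to\Phi(-1).
\]
The atom forces $d_K(Z_N)\ge\frac14-o(1)$. The two limits together show that
$\sigma_N^2/\mu$ stays bounded away from $0$, so $N/\sigma_N^2=O(1/\lambda)$.
For fixed $C_0$, the quantities $\delta_1$, $\varepsilon_1(N)$ and $\rho_1(N)$
stay bounded. The modified right side of \eqref{eq:cao} is therefore
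$O(g(\lambda)\lambda^{-1/2}+\lambda^{-1})$, which tends to $0$.
\end{proof}

\end{document}
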